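\documentclass[doublecol]{epl2}
\usepackage{amsmath}
\newcommand{\Dx}{\mathcal{D}_{x}}
\newcommand{\Dy}{\mathcal{D}_{y}}

\title{Non-negative finite-velocity diffusion on a comb}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Non-negative finite-velocity diffusion on a comb}
\institute{}

\abstract{
A Cattaneo system is solved on a comb whose backbone has width $w$ and an arbitrary contact conductance with the fingers. We obtain the joint probability distribution function as a single contour integral, supported exactly on a causal cone. We prove that it is non-negative if and only if $w\geq2u\tau_x$, where $\tau_x$ is the relaxation time of the backbone flux and $u$ is the uptake velocity of the fingers. The standard comb, $w=0$, cannot combine non-negativity with a finite velocity, whatever the memory of its backbone flux. Its known Fox $H$-function marginal is nevertheless a limit of non-negative finite-velocity solutions. For one of these, all moments and the large deviation function are found in closed form, and they describe a transition from ballistic motion to subdiffusion. Sharp conditions are also obtained for finite fingers and for a finite backbone.}

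\begin{document}

\maketitle

\section{Introduction}

Under Fick's law the flux responds to a gradient at once, so a particle released at a point can be found arbitrarily far away at any later time. A flux that relaxes over a time $\tau$ leads instead to the Cattaneo, or telegrapher's, equation \cite{cattaneo}
\begin{equation}\label{classical}
\partial_tp+\tau\partial_t^2p=\mathcal{D}\,\partial_x^2p .
\end{equation}
On the line its fundamental solution has two properties. It is non-negative, being the probability distribution function (PDF) of a persistent random walk \cite{kac}, and it vanishes for $|x|>t\sqrt{\mathcal{D}/\tau}$. Generalizations need not keep either property. Non-negativity fails in higher dimensions \cite{henderson}, and it can be destroyed by reactions or boundaries \cite{mfh,tilles}. For one-dimensional equations with memory \cite{compte,awad,gorska}, sufficient conditions for non-negativity are known \cite{gorska}. Time-fractional run-and-tumble motion has no finite velocity \cite{angelani_frac}, and for a Cattaneo-type subdiffusion equation the existence of a maximal velocity was recently left open \cite{kosztolowicz}.

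Both properties matter on a comb \cite{arkhincheev}, which is a common model of subdiffusion in spiny dendrites \cite{santamaria,mendez}. The closest earlier work is that of Sandev and Iomin \cite{si}, who studied the equation
\begin{equation}\label{SI}
\partial_tP+\tau\partial_t^2P=\Dx\delta(y)\partial_x^2P+\Dy\partial_y^2P .
\end{equation}
They expressed the marginal PDF of $x$ as a series of Fox $H$-functions, found that the mean square displacement (MSD) changes from $t$ to $t^{1/2}$, and treated absorbing ends. Combs with fractional fluxes have also been studied, largely numerically \cite{liu}. We know of no criterion for the non-negativity of the joint PDF in these models. It is shown below that the solution of Eq.~(\ref{SI}) takes negative values and has no finite velocity along the backbone.

In this paper we determine which Cattaneo combs have both properties. Let $B(x,t)$ be the concentration in the backbone and $P(x,y,t)$, even in $y$, the concentration in the fingers. For $y>0$ the model reads
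\begin{align}
&w\,\partial_tB+\partial_xJ_x+2J_y|_{y=0}=\delta(x)\delta(t),\label{m1}\\
&(1+\tau_x\partial_t)J_x=-\Dx\partial_xB,\label{m2}\\
&\partial_tP+\partial_yJ_y=0,\quad(1+\tau_y\partial_t)J_y=-\Dy\partial_yP,\label{m3}\\
&J_y=h(B-P)\quad\text{at }y=0.\label{m4}
\end{align}
All fields vanish for $t<0$ and at infinity, and the joint PDF is $W=wB\delta(y)+P$. The dimensions are $[\Dx]=\mathrm{m}^3/\mathrm{s}$, $[\Dy]=\mathrm{m}^2/\mathrm{s}$, $[w]=\mathrm{m}$ for the backbone width, and $[h]=\mathrm{m}/\mathrm{s}$ for the contact conductance. We take either $w>0$ and $0<h\leq\infty$, or the \emph{standard comb} $w=0$, $h=\infty$. The latter gives Eq.~(\ref{SI}) when $\tau_x=\tau_y=\tau$. For Fickian fluxes the term with $w$ is known from homogenization \cite{young,cohn}. Three velocities and one dimensionless number will appear:
\begin{equation}\label{par}
\begin{gathered}
v_x=\sqrt{\frac{\Dx}{w\tau_x}},\qquad v_y=\sqrt{\frac{\Dy}{\tau_y}},\\
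u=\left(\frac1h+\frac1{v_y}\right)^{-1},\qquad\theta=\frac{2u\tau_x}{w}.
\end{gathered}
\end{equation}
Our main result is that for $w,\tau_x,\tau_y>0$ the joint PDF is given by Eq.~(\ref{joint}), is supported on $|x|/v_x+|y|/v_y\leq t$, and is non-negative exactly when $\theta\leq1$.

\section{Cattaneo equation in a finger}

We begin with a single finger and with the tools used throughout. A hat denotes the Laplace image, and non-negativity is meant in the sense of measures, so that sharp fronts are included. Signs are tested with Bernstein functions, as in Refs.~\cite{pruss,gorska}. We need the following facts \cite{ssv}.

(i) A function of $s>0$ is the image of a non-negative measure if and only if it is completely monotone (CM). CM functions are non-increasing, and they are closed under sums, products and pointwise limits.

(ii) A Bernstein function $\phi$ is a positive function with a CM derivative. Then $\phi/s$, $e^{-a\phi}$ and $\phi^{-a}$ are CM for $a\geq0$.

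(iii) A complete Bernstein function (CBF) is a positive function that continues analytically to a map of the upper half-plane into its closure. Every CBF is a Bernstein function. The class contains $s/(1+as)$ and $s^\alpha$ with $0\leq\alpha\leq1$. It is closed under sums, compositions, geometric means and $\phi\mapsto s/\phi$.

We also use an elementary inversion rule. If $\hat f(s)=e^{-st_0}\sum_{j\geq0}c_js^{-j}$ converges for $|s|>r$, then termwise inversion gives
\begin{equation}\label{rule}
f(t)=c_0\delta(t-t_0)+\frac{\Theta(t-t_0)}{2\pi i}\oint e^{st}\hat f(s)\,ds .
\end{equation}
Here $\Theta$ is the step function and the contour is any circle $|s|=\mathrm{const}>r$. The integral is an entire function of $t$.

Write $\eta_x=1+s\tau_x$ and $\eta_y=1+s\tau_y$. The calculation is the same for any CBFs with $\eta_x(0)=\eta_y(0)=1$, which covers fluxes that relax as any mixture of exponentials. Equations~(\ref{m3}) give $\hat P\propto e^{-qy}$ and $\hat J_y=(s/q)\hat P$, where $q=\sqrt{s\eta_y/\Dy}$. Condition (\ref{m4}) then yields $\hat P=\hat T\hat B$ and $\hat J_y|_{y=0}=Y\hat B$, with
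\begin{equation}\label{TY}
\hat T(y,s)=\frac{e^{-q|y|}}{1+s/(hq)},\quad Y(s)=\left(\frac1h+\frac qs\right)^{-1}.
\end{equation}
By (iii), $q$, $s/q$ and $Y$ are CBFs, and by (ii), $\hat T$ is CM. For the Cattaneo flux, $Y$ increases from $0$ to $u$. We write
\begin{equation}\label{F}
Y(s)=u\,[1-\hat F(s)] .
\end{equation}
Since $\hat F\geq0$ and $-\hat F'=Y'/u$ is CM, $\hat F$ is CM, with $\hat F(0)=1$ and $\hat F(\infty)=0$. Thus $F$ is a probability distribution for every $h$.

A wave that reaches $y=0$ from inside the finger is reflected with the coefficient
\begin{equation}\label{rho}
\varrho(s)=\frac{s-hq}{s+hq}=1-2\hat T(0,s),
\end{equation}
whose limit for $s\to\infty$ is $\rho=(v_y-h)/(v_y+h)$. In the variables $P_\pm=(P\pm J_y/v_y)/2$, Eqs.~(\ref{m3}) and (\ref{m4}) become
\begin{equation}\label{kin}
\begin{gathered}
\partial_tP_\pm\pm v_y\partial_yP_\pm=\mp\frac{P_+-P_-}{2\tau_y},\\
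P_+=\rho P_-+\frac{u}{v_y}B\quad\text{at }y=0,
\end{gathered}
\end{equation}
and $J_y=u(B-2P_-)$ at $y=0$. For $h\leq v_y$ we have $0\leq\rho<1$. Equations~(\ref{kin}) then describe a persistent walker that is injected at the rate $uB$ and reflected with probability $\rho$ \cite{kac,masoliver}, so they preserve non-negativity. For $h>v_y$, which includes perfect contact, this interpretation is unavailable.

\section{Solution of the Cattaneo system for a comb structure}

We now couple the fingers to the backbone. Define
\begin{equation}\label{gZ}
g=ws+2Y,\qquad\gamma=\sqrt{\frac{g\eta_x}{\Dx}},\qquad Z=\frac{\gamma}{g}.
\end{equation}
Equations (\ref{m1}) and (\ref{m2}) reduce to $g\hat B-(\Dx/\eta_x)\partial_x^2\hat B=\delta(x)$, and therefore
\begin{equation}\label{sol}
\hat B(x,s)=\frac Z2\,e^{-\gamma|x|},\quad\hat P(x,y,s)=\hat T(y,s)\hat B(x,s).
\end{equation}
The marginal PDF $p_1=\int W\,dy$ and its tail $\Pi(x,t)=\int_{|x'|\geq x}p_1\,dx'$ have the images
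\begin{equation}\label{marg}
\hat p_1=\frac gs\hat B=\frac{\gamma}{2s}\,e^{-\gamma|x|},\qquad\hat\Pi=\frac{e^{-\gamma x}}{s}.
\end{equation}
In particular, $W$ is normalized.

By (iii), $g$ and $\gamma$ are CBFs. Hence $\hat p_1$ is CM for all parameter values, and the marginal cannot reveal whether $W$ is negative. In Eq.~(\ref{sol}) the factors $e^{-\gamma|x|}$ and $\hat T$ are CM, so $W\geq0$ whenever $Z$ is CM. Conversely, $W\geq0$ implies $B\geq0$, and averaging over shrinking intervals about $x=0$ shows that $Z=2\hat B(0,s)$ is CM. The sign of the whole solution is thus decided at the release point:
\begin{equation}\label{crit}
W\geq0\quad\Longleftrightarrow\quad Z(s)\text{ is CM}.
\end{equation}

Suppose next that $p_1\geq0$ vanishes for $|x|>vt$. Then $\Pi\leq1$, and $\Pi=0$ for $t<x/v$, so that $\hat\Pi\leq e^{-sx/v}/s$. A finite velocity therefore requires\footnote{This relation is familiar in viscoelasticity \cite{pruss}. It also answers the question of Ref.~\cite{kosztolowicz}. The Green function there has the form (\ref{marg}) with $\gamma^2\propto s^a(1+\tau s^\kappa)$, $0<a<1$, $0<\kappa\leq1$. This $\gamma$ is a CBF and $\gamma=o(s)$, so the velocity is unbounded.}
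\begin{equation}\label{speed}
\gamma(s)\geq s/v\quad\text{for all }s>0 .
\end{equation}

Let us apply these conditions to the standard comb, where $g=2s/q$. The necessity arguments did not use the CBF property, so here $\eta_x$ and $\eta_y$ may be any positive memory symbols with $s\eta_y\to\infty$ as $s\to\infty$. Inequality (\ref{speed}) gives $Z\geq q/(2v)\to\infty$, which is impossible for a CM function. \emph{No standard comb of this kind has both a non-negative PDF and a finite velocity along the backbone.}

Non-negativity alone is already restrictive. For the standard comb, $Z^4=\eta_x^2\eta_y/(4\Dx^2\Dy s)$. Consider the fractional fluxes $\eta_x=1+(s\tau_x)^\alpha$ and $\eta_y=1+(s\tau_y)^\beta$, with $0<\alpha,\beta\leq1$. Then
\begin{equation}\label{frac}
Z\propto\left(\frac{s^\alpha}{\eta_x}\right)^{-1/2}\left(\frac{s^\beta}{\eta_y}\right)^{-1/4}s^{(2\alpha+\beta-1)/4}.
\end{equation}
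Both ratios are CBFs with finite limits at infinity. Hence $Z$ is CM if the last exponent is not positive, and it grows without bound otherwise. \emph{The fractional standard comb is non-negative if and only if $2\alpha+\beta\leq1$.} For equal orders the threshold is $1/3$.

Equation (\ref{SI}) is the case $\alpha=\beta=1$. It violates (\ref{speed}), because $\gamma\propto s^{1/2}$ for large $s$. Its negativity can be displayed explicitly. Expanding $Z\propto s^{-1/4}(s+1/\tau)^{3/4}$ in powers of $s+1/\tau$, we find for $t>0$
\begin{equation}\label{neg}
P(0,0,t)=-\frac{\tau^{3/4}t^{-3/2}e^{-t/\tau}}{\big(32\pi\Dx\sqrt{\Dy}\big)^{1/2}}\,{}_1F_1\!\left(\tfrac14;-\tfrac12;\tfrac t\tau\right).
\end{equation}
The Taylor coefficients of this Kummer function are $1,-\frac12,-\frac58,-\frac5{16},\dots$, and they decrease in modulus from the third one on. So $P(0,0,t)<0$ for all $0<t\leq\tau/2$.

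We turn to $w>0$ with Cattaneo fluxes, and introduce
\begin{equation}\label{mH}
m=1-\frac{2\tau_xY}{w}=1-\theta+\theta\hat F,\quad H=\frac{m}{1+s\tau_x}.
\end{equation}
Then $g=(w/\tau_x)(1+s\tau_x)(1-H)$. Since $g>0$, we have $H<1$ for $s>0$, and Eq.~(\ref{gZ}) gives
\begin{gather}
\gamma=\frac{1+s\tau_x}{v_x\tau_x}\sqrt{1-H},\label{gam}\\
wv_xZ=(1-H)^{-1/2}=\sum_{n=0}^{\infty}\binom{2n}{n}\left(\frac H4\right)^n,\label{Zs}
\end{gather}
where the series converges for $|H|<1$. If $\theta\leq1$, then $m$ and $H$ are CM, and so is the series. If $\theta>1$, the expansion
\begin{equation}\label{large}
wv_xZ=1+\frac{1-\theta}{2s\tau_x}+o(s^{-1}),\qquad s\to\infty,
\end{equation}
shows that $Z$ approaches its limit from below, so it is not CM. With criterion (\ref{crit}) this proves the sharp threshold
\begin{equation}\label{main}
W\geq0\quad\Longleftrightarrow\quad w\geq2u\tau_x .
\end{equation}

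For perfect contact the threshold is $w\geq2v_y\tau_x$. It compares the relaxation rate $1/\tau_x$ with the rate $2u/w$ of loss to the fingers, as does the known condition for a Cattaneo system with a linear sink \cite{mfh}. The proof shows that the returning flux does not shift this value. It used only that $Y$ is a CBF with $Y=o(s)$, so Eq.~(\ref{main}) holds for any CBF $\eta_y$, with $u=Y(\infty)$. For example, Fickian fingers in perfect contact have $u=\infty$, and then no width is sufficient.

To invert Eq.~(\ref{sol}), put $z=1+(s\tau_y)^{-1}$, so that
\begin{equation*}
q=\frac{s\sqrt z}{v_y},\qquad\gamma=\frac{s}{v_x}\sqrt{1+\frac1{s\tau_x}}\sqrt{1+\frac{2Y}{ws}} .
\end{equation*}
For $|s|>r=2\max(1/\tau_x,1/\tau_y,2u/w)$ we have $\mathrm{Re}\sqrt z>1/2$, hence $|Y|\leq2u$ and $|2Y/(ws)|<1$. Therefore $Z$, $\hat T(0,s)$, $\gamma-s/v_x$ and $q-s/v_y$ are analytic there. Their limits at infinity are $1/(wv_x)$, $u/v_y$, $(1+\theta)/(2v_x\tau_x)$ and $1/(2v_y\tau_y)$, respectively. Rule (\ref{rule}) applies with $t_0=|x|/v_x+|y|/v_y$ and gives the exact solution
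\begin{align}
P(x,y,t)={}&\frac{u\,\delta(t-t_0)}{2wv_xv_y}\exp\!\left[-\frac{(1+\theta)|x|}{2v_x\tau_x}-\frac{|y|}{2v_y\tau_y}\right]\nonumber\\
&+\frac{\Theta(t-t_0)}{4\pi i}\oint\frac{Z\,e^{st-\gamma|x|-q|y|}}{1+s/(hq)}\,ds .\label{joint}
\end{align}
The formula for $B$ follows by setting $y=0$ and dropping the factors $u/v_y$ and $[1+s/(hq)]^{-1}$. The integral is entire in $t$. It is not identically zero, because $\hat P\to\infty$ as $s\to0$. \emph{The support of $W$ in space and time is therefore exactly the cone $|x|/v_x+|y|/v_y\leq t$.}

A particle released with zero flux inside a finger, at $(0,y_0)$ with $y_0>0$, is treated in the same way, with $2J_y$ in Eq.~(\ref{m1}) replaced by the sum of the fluxes into the two sides. Both images in Eq.~(\ref{sol}) are multiplied by the CM factor $\hat T(y_0,s)$, and for $y>0$ the term
\begin{equation*}
\delta(x)\,\frac{q}{2s}\left[e^{-q|y-y_0|}+\varrho\,e^{-q(y+y_0)}\right]
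\end{equation*}
is added to $\hat P$. This is the only part concentrated at $x=0$. It solves Eqs.~(\ref{kin}) with $B=0$, so it is non-negative for $\rho\geq0$. For $\rho<0$ its reflected front is negative by rule (\ref{rule}). \emph{The solution is non-negative for every release point if and only if $\theta\leq1$ and $h\leq v_y$.}

We return to release on the backbone. By Eq.~(\ref{marg}), $\Pi(x,t)=\Pr(\Sigma_x\leq t)$, where $\Sigma_x$ is the increasing L\'evy process with $\langle e^{-s\Sigma_x}\rangle=e^{-x\gamma(s)}$. The moments
\begin{equation}\label{mom}
\left\langle|x(t)|^\nu\right\rangle=\Gamma(\nu+1)\,\mathcal{L}^{-1}\!\left[s^{-1}\gamma^{-\nu}\right],\quad\nu>0,
\end{equation}
thus increase with $t$, and the Tauberian theorem \cite{feller} applies. We have $\gamma\simeq s/v_x$ for large $s$ and $\gamma^2\simeq2\sqrt{\Dy s}/\Dx$ for small $s$. The MSD is therefore ballistic at short times and subdiffusive at long times,
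\begin{equation}\label{msdas}
\left\langle x^2(t)\right\rangle\simeq
\begin{cases}v_x^2t^2,&t\to0,\\[2pt]2\Dx\sqrt{t/(\pi\Dy)},&t\to\infty.\end{cases}
\end{equation}
Cram\'er's theorem \cite{dz} for the lower tail of $\Sigma_x$ describes the interior of the cone. For $0<\xi<v_x$,
\begin{equation}\label{ld}
-\lim_{t\to\infty}\frac{\ln\Pi(\xi t,t)}{t}=\Phi(\xi)=\max_{s>0}\,[\xi\gamma(s)-s].
\end{equation}

These results take closed forms for the \emph{matched comb}, $h=v_y$ and $w=2v_y\tau_y$. In this case $Y=v_y/(1+\sqrt z)=v_y\tau_ys(\sqrt z-1)$. Hence $g=ws\sqrt z$ and
\begin{equation}\label{matched}
\gamma^2=\frac{2\sqrt{\Dy}}{\Dx}\sqrt{s(1+s\tau_y)}\,(1+s\tau_x),\quad\theta=\frac{\tau_x}{2\tau_y}.
\end{equation}
For $0<\tau_x\leq2\tau_y$ this comb is non-negative and has finite velocities. At $\tau_x=0$, its $\gamma$ is exactly that of Eq.~(\ref{SI}) with $\tau=\tau_y$. By the continuity theorem for Laplace transforms \cite{feller}, \emph{the marginal PDF of Ref.~\cite{si} is the weak limit, as $\tau_x\to0$, of the marginals of non-negative finite-velocity combs.} It thus keeps a probabilistic meaning on the comb in spite of Eq.~(\ref{neg}).

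Now take $\tau_x=\tau_y=\tau$, so that the matched comb has the same three parameters as Eq.~(\ref{SI}). Then $v_x^2=\Dx/(2\sqrt{\Dy}\,\tau^{3/2})$ and $\gamma=sz^{3/4}/v_x$. The contour in rule (\ref{rule}) can be collapsed onto the cut $s=-\sigma/\tau$, $0<\sigma<1$, since the singularities at its ends are integrable. On the upper side of the cut, $\gamma|x|=(1+i)\chi$ with $\chi=|x|\sigma^{1/4}(1-\sigma)^{3/4}/(\sqrt2\,v_x\tau)$. This yields
\begin{align}
p_1(x,t)={}&\frac{e^{-3t/(4\tau)}}{2}\left[\delta(x-v_xt)+\delta(x+v_xt)\right]\nonumber\\
&+\frac{\Theta(v_xt-|x|)}{2\pi v_x\tau}\int_0^1\left(\frac{1-\sigma}{\sigma}\right)^{3/4}\nonumber\\
&\times e^{-\sigma t/\tau-\chi}\sin\left(\frac\pi4-\chi\right)d\sigma .\label{p1}
\end{align}
The binomial expansion of $z^{-3\nu/4}$ in Eq.~(\ref{mom}) gives all moments,
\begin{equation}\label{allmom}
\left\langle|x(t)|^\nu\right\rangle=(v_xt)^\nu\,{}_1F_1\!\left(\tfrac{3\nu}{4};\nu+1;-\tfrac t\tau\right).
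\end{equation}
For $\nu=2$ the Kummer function reduces to a modified Bessel function,
\begin{equation}\label{msd}
\left\langle x^2(t)\right\rangle=4v_x^2\tau t\,e^{-t/(2\tau)}I_1\!\left(\frac{t}{2\tau}\right),
\end{equation}
which reproduces both limits in Eq.~(\ref{msdas}). Finally, the maximum in Eq.~(\ref{ld}) is attained where $\xi/v_x=4z^{1/4}/(z+3)$, and there $\tau\Phi=3/(z+3)$. Eliminating $z$, we obtain
\begin{equation}\label{quartic}
(\tau\Phi)^3(1-\tau\Phi)=\frac{27}{256}\left(\frac{\xi}{v_x}\right)^4,\quad0<\tau\Phi<\frac34 .
\end{equation}
This relation joins the stretched Gaussian tail $\tau\Phi\simeq3[\xi/(4v_x)]^{4/3}$ of comb subdiffusion to the weight $e^{-3t/(4\tau)}$ of the ballistic fronts.

\section{Finite domain solution}

Real spines and dendrites have ends, and fronts reflected there impose further conditions. We keep $w,\tau_x,\tau_y>0$ and release the particle on the backbone.

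First let the fingers have closed tips, $J_y=0$ at $y=\ell$. Adding the wave reflected at the tip replaces Eq.~(\ref{TY}) by
\begin{gather}
\hat T_\ell=\hat T(0,s)\,\frac{e^{-qy}+e^{-q(2\ell-y)}}{1-\varrho e^{-2q\ell}},\label{Tl}\\
Y_\ell=Y\,\frac{1-e^{-2q\ell}}{1-\varrho e^{-2q\ell}}=\left(\frac1h+\frac qs\coth q\ell\right)^{-1}.\label{Yl}
\end{gather}
We allow a fine mixture of fingers with any distribution of lengths $\ell\geq\ell_0>0$, not all infinite. The backbone then feels the mean $\langle Y_\ell\rangle$, which takes the place of $Y$ in Eqs.~(\ref{F}), (\ref{gZ}) and (\ref{mH}). Since $0<Y_\ell<u$ and $Y_\ell\to u$ as $s\to\infty$, expansion (\ref{large}) still holds, and $\theta\leq1$ remains necessary.

Suppose that $\theta\leq1$ and $h\leq v_y$. Equations (\ref{kin}) with $B=\delta(t)$ and a reflecting tip show that $T_\ell=P_++P_-$ and $F=\langle2P_-|_{y=0}\rangle$ are non-negative. Hence $m$, $H$ and $Z$ are CM. We can no longer rely on $\langle Y_\ell\rangle$ being a CBF, so $\gamma$ needs a separate argument. Write $1-\sqrt{1-H}=\sum_{n\geq1}a_nH^n$, where all $a_n>0$. Equation (\ref{gam}) then gives
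\begin{equation*}
e^{-\gamma|x|}=e^{-s|x|/v_x}\exp\bigg[\frac{|x|}{v_x\tau_x}\Big(m\sum_{n\geq1}a_nH^{n-1}-1\Big)\bigg].
\end{equation*}
The last factor is CM, being a constant times the exponential of a CM function. Thus $W\geq0$, and $W$ vanishes outside the same cone.

Now suppose that $h>v_y$. We give the image of a signed measure $\mu$ the norm $\int e^{-ct}|\mu|(dt)$, which is submultiplicative. By Eqs.~(\ref{F}) and (\ref{rho}), the norms of $Y$, $\varrho$ and $e^{-2q\ell}$ are at most $2u$, $3$ and $e^{-2q(c)\ell_0}$. For large $c$ the geometric expansions of Eqs.~(\ref{Tl}) and (\ref{Yl}) therefore converge, uniformly in $\ell$, and the norm of $m$ stays bounded. The original of $H$ is that of $m$ convolved with $e^{-t/\tau_x}/\tau_x$, so it has a density and its norm is $O(1/c)$.

By Eq.~(\ref{Zs}), the original of $Z$ then consists of a positive atom at $t=0$ and a density. The atoms of $P(0,y,t)$ are consequently positive multiples of those of $T_\ell$. By rule (\ref{rule}), each term in the expansion of Eq.~(\ref{Tl}) carries one atom, and for $0<y<\ell$ these occur at distinct times. The atom at $t=(2\ell+y)/v_y$ has the sign of $\rho$, which is negative. \emph{For any such length distribution, the solution is non-negative in the backbone and in every finger if and only if $\theta\leq1$ and $h\leq v_y$.} Perfect contact, which is allowed for infinite fingers, is thus excluded for finite ones.

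Next let the fingers be infinite and the backbone occupy $|x|<L$. At $x=\pm L$ we impose $J_x=\pm wv_LB$, with an exit velocity $0<v_L\leq\infty$. This is the radiation condition known for Eq.~(\ref{classical}) \cite{masoliver}. The value $v_L=\infty$ gives the condition of vanishing density used in Ref.~\cite{si}. The solution is
\begin{equation}\label{BL}
\begin{gathered}
\hat B=\frac Z2\,\frac{e^{-\gamma|x|}+Re^{-\gamma(2L-|x|)}}{1-Re^{-2\gamma L}},\\
R=\frac{1-wv_LZ}{1+wv_LZ},
\end{gathered}
\end{equation}
and $\hat P=\hat T\hat B$. The function $R$ is analytic at infinity, where it equals $R_\infty=(v_x-v_L)/(v_x+v_L)$.

For large $s$, $\hat B(0,s)$ differs from $Z/2$ by an exponentially small amount, so Eq.~(\ref{large}) again requires $\theta\leq1$. For $0<|x|<L$, rule (\ref{rule}) shows that $B$ has an atom at $t=(2L-|x|)/v_x$ with the sign of $R_\infty$. Hence $v_L\leq v_x$ is necessary too.

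To prove the converse, set $n_\pm=(wB\pm J_x/v_x)/2$. Equations (\ref{m1}) and (\ref{m2}) become
\begin{equation}\label{renew}
\Big(s+\frac1{\tau_x}\pm v_x\partial_x\Big)\hat n_\pm=\frac{\delta(x)}2+\frac{m}{2\tau_x}(\hat n_++\hat n_-),
\end{equation}
with $n_\mp=R_\infty n_\pm$ at $x=\pm L$. The left-hand side describes free runs that end at the rate $1/\tau_x$ and are reflected with probability $R_\infty\geq0$. Since $m$ is CM, iterating the last term produces a series of CM terms. Each step multiplies the integral over $x$ by at most $H<1$, so the series converges. It represents a walk with rests \cite{zdk}: after each run the particle pauses with probability $\theta$, for a time drawn from $F$, and then picks a random direction. \emph{On a finite backbone the solution is non-negative if and only if $\theta\leq1$ and $v_L\leq v_x$.}

Under these conditions $f(t)=2J_x(L,t)$ is the first passage time PDF, and Eq.~(\ref{BL}) gives
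\begin{equation}\label{fpt}
\hat f=\frac{(1-R)e^{-\gamma L}}{1-Re^{-2\gamma L}}=\left[\cosh\gamma L+\frac{\sinh\gamma L}{wv_LZ}\right]^{-1}.
\end{equation}
No particle leaves before $t=L/v_x$, and the fraction $(1-R_\infty)e^{-(1+\theta)L/(2v_x\tau_x)}$ leaves exactly at that time. For small $s$ we have $1-\hat f\simeq g\,[L^2/(2\Dx)+L/(wv_L)]$ and $g\simeq2\sqrt{\Dy s}$. The survival probability is monotone and has the image $(1-\hat f)/s$, so the Tauberian theorem yields
\begin{equation}\label{surv}
S(t)\simeq\sqrt{\frac{\Dy}{\pi t}}\left(\frac{L^2}{\Dx}+\frac{2L}{wv_L}\right),\qquad t\to\infty .
\end{equation}
The first term corresponds to the $t^{-3/2}$ first passage law of Ref.~\cite{si}. Because $v_L\leq v_x$, the second term raises the amplitude by a factor of at least $1+2v_x\tau_x/L$. The finite velocity therefore remains visible at arbitrarily long times.

\section{Summary}

We have solved the Cattaneo system on a comb for the joint PDF and determined when it describes a probability that spreads at finite velocity. The standard comb never does, and with fractional fluxes it is non-negative only for $2\alpha+\beta\leq1$. A backbone of width $w$ gives a sharp causal cone, and the solution is non-negative exactly when $w\geq2u\tau_x$. Finite fingers, or release inside a finger, add the condition $h\leq v_y$, while a finite backbone adds $v_L\leq v_x$. When the fingers and the backbone are both finite, Eq.~(\ref{renew}) shows that the three inequalities are still sufficient; we do not claim that all are necessary in that case.

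The matched comb contains the marginal PDF of Ref.~\cite{si} as a limit. With no additional parameter, it also provides a non-negative finite-velocity model with the same long time MSD. Its marginal PDF, moments and large deviation function are given by Eqs.~(\ref{p1})--(\ref{quartic}).

\end{document}
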